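\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\emp}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Ferromagnetic diffusions on sparse graphs]{Generic convergence and exponentially long validity of the local limit for ferromagnetic diffusions on sparse graphs}
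\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gradient diffusions with ferromagnetic interaction on graphs of bounded degree, at any temperature and with site-dependent potentials. We prove an upcrossing inequality that holds for every finite graph and every initial condition with bounded mean square. After integration over the external field, the Wasserstein distance per site travelled by the law in $k$ disjoint time intervals is $O(\sqrt k)$. Consequently, on every local limit of finite graphs and for all but countably many fields, the law converges to a single Gibbs measure. When the limit graph is a tree, this measure is extremal and the dynamics does not age. On multi-type configuration models, for the same fields, the empirical measure of the $n$-particle system follows its local limit uniformly up to time $e^{cn}$, even if it is heading for a metastable state. The last result uses a quenched form of the sparse free energy of Hu and Ramanan. No uniqueness or correlation decay is assumed.
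\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
On a graph $G$ with degrees at most $\kappa$, consider the real-valued diffusions
\begin{equation}\label{eq:sde}
dX_v(t)=\Big(h-U_v'(X_v(t))-\sum_{u\sim v}W'\big(X_v(t)-X_u(t)\big)\Big)dt+\sqrt2\,dB_v(t),\qquad v\in G.
\end{equation}
The $B_v$ are independent Brownian motions and $h$ is an external field. The confining potentials $U_v$ may have several wells and may vary with $v$, as in a random-field model. The interaction $W$ is convex, so the system is ferromagnetic.

If finite graphs $G_n$ converge locally to $G$, then the dynamics on $G_n$ converges to that on $G$ over bounded time intervals \cite{LRW1,ORS}. On regular and Galton--Watson trees, the limiting motion of a vertex and its neighbors solves the path-dependent \emph{local-field equation} of Lacker, Ramanan and Wu \cite{LRW2}. Two questions arise. What does the limit dynamics do as $t\to\infty$? For how long does it describe the $n$-particle system?

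Hu and Ramanan \cite{HR1} approached these questions through a Markovian substitute for the local-field equation on the regular tree. They found a Lyapunov function for it, the \emph{sparse free energy}, and showed that its solutions approach the set of homogeneous splitting Gibbs measures. Their motivation was the long-time behavior of the true equation and the metastability of the particle system. For the true dynamics they settled the case of the line with quadratic potentials \cite{HR2}.

At low temperature there may be uncountably many Gibbs measures, so a Lyapunov function does not by itself give convergence. Moreover, the estimates behind local convergence lose their force at times of order $\log n$. We answer both questions for \eqref{eq:sde} itself, at every temperature, for all $h$ outside a countable set.

\subsection{Main Contributions}

\subsubsection{An upcrossing inequality and generic convergence}
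Theorem \ref{thm:var} limits the oscillations of the law on any finite graph, over all time scales at once. Theorem \ref{thm:conv} deduces convergence to one Gibbs measure on any local limit. The initial configuration may depend on the graph in an arbitrary way.

The argument is thermodynamic. By monotonicity, any force of size at most $\eta$ per site keeps the system between the solutions with fields $h-\eta$ and $h+\eta$. For most $h$ these two are close, so such a force cannot stop an oscillation. Switching the force on and off in phase with the oscillation then extracts work in every cycle. The second law bounds the total work, and hence the number of cycles.

\smallskip\noindent\emph{Discussion of related prior work.}
Free energy arguments identifying stationary states or limit points as Gibbs measures are due to Holley \cite{Ho} and Fritz \cite{Fr} on lattices, and to Shriver \cite{Sh1} for Glauber dynamics on free groups. Hirsch \cite{Hi} proved generic convergence results for strongly monotone flows. They do not apply directly here, because the stochastic order has empty interior. For mean-field equations see \cite{Ba,QYZ}. Our switching strategy resembles Doob's proof of the martingale upcrossing inequality.

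\subsubsection{Pure states and absence of aging}
On trees, Theorem \ref{thm:pure} shows that the limit is extremal. It also shows that the noise is forgotten at a rate that does not deteriorate with the age of the system.

\smallskip\noindent\emph{Discussion of related prior work.}
Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} and Chatterjee \cite{Ch} showed that random-field ferromagnets have no spin glass phase in equilibrium. Theorem \ref{thm:pure} is a counterpart out of equilibrium. We borrow their idea of controlling squares of nonnegative responses by the response to a uniform field.

\subsubsection{Validity of the local limit for exponential times}
Theorem \ref{thm:unif} shows that on multi-type configuration models the local limit is accurate up to time $e^{cn}$. Thus the particle system reaches a pure state in bounded time, and nothing macroscopic happens on any intermediate time scale. That state is not known explicitly and need not be the top or bottom phase. We prove that the sparse free energy is flat to first order at the state in an $L^1$ sense, and that the particle system attains its value there. A small change of field then produces a barrier.

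\smallskip\noindent\emph{Discussion of related prior work.}
For Ising Glauber dynamics from sufficiently biased initial data, convergence to the plus phase was proved on regular trees in \cite{CM}, and on random regular graphs in \cite{GSS,LS,PS}. These works give fast rates, which we do not, under restrictions on temperature or degree. Our counting estimates follow Bordenave and Caputo \cite{BC} and Backhausz, Bordenave and Szegedy \cite{BBS}. That non-reconstruction implies a second moment bound is an idea of Shriver; see \cite{Sh2}.

\smallskip
We do not treat non-ferromagnetic interactions or unbounded degrees. We also do not address whether the sparse free energy is monotone along the local-field equation \cite[Open Problem 3]{HR1}.

\begin{openproblem}
Does the law converge at the exceptional fields, and does it remember its initial condition there?
\end{openproblem}

\subsection{Structure of the Paper}
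Sections \ref{sec:not} and \ref{sec:model} contain notation and standard facts, and Section \ref{sec:res} states the results. Section \ref{sec:conv} proves convergence, Section \ref{sec:pure} proves purity, and Section \ref{sec:unif} treats random graphs. Appendix \ref{app} contains the counting estimates.

\section{Notation}\label{sec:not}

\subsection{Networks}
Fix $\kappa\ge2$ and a finite set $\mathsf A$ of types. A \emph{network} is a multigraph with degrees at most $\kappa$, with a type $a_v\in\mathsf A$ and an ordering of the half-edges at each vertex $v$. The ordering serves only to remove automorphisms of rooted networks, and can be chosen at random. We write $\partial B$ for the outer vertex boundary of a set $B$.

Rooted networks $(G,o,y)$ with spins $y\in\R^G$ carry the local topology. For a network with $n$ vertices, $\emp(G,y)=\frac1n\sum_v\delta_{(G,v,y)}$ is the empirical measure. Limits of such measures are unimodular. That is, they satisfy the \emph{mass transport principle} $\E\sum_vF(o,v)=\E\sum_vF(v,o)$ for nonnegative isomorphism-invariant $F$ \cite{AL}.

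A \emph{test function} $f(G,o,y)$ is bounded, depends on a ball of fixed radius around $o$, and is $C^1$ in $y$ with bounded gradient. We write $f_v(y)=f(G,v,y)$ and $f=f_o$. ``With high probability'' means with probability tending to one as $n\to\infty$.

\subsection{Functionals of measures}
Relative entropy is denoted by $\cH(\cdot|\cdot)$, the mutual information of a law on a product of two spaces by $I(\cdot)$, and Euclidean Wasserstein distances by $\cW_p$. For laws on $\R^n$ put
\begin{equation}\label{eq:dbar}
\bar d(\nu,\nu')=\frac1n\inf_{Y\sim\nu,\,Y'\sim\nu'}\E\|Y-Y'\|_1=\frac1n\sup_\Psi\big(\nu(\Psi)-\nu'(\Psi)\big).
\end{equation}
The supremum is over smooth $\Psi$ with bounded second derivatives and $|\partial_v\Psi|\le1$ for all $v$. We call these functions \emph{admissible}.

\section{The Dynamics and its Basic Properties}\label{sec:model}

The following assumption is in force throughout, with $U_v=U_{a_v}$.

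\begin{assumption}\label{as:A}
There is $L<\infty$ such that $W\in C^2(\R)$ is even with $W(0)=0$, $0\le W''\le L$ and $|W'|\le L$. Each $U_a$ is the sum of a function $V_a\in C^2(\R)$ with $1/L\le V_a''\le L$ and a compactly supported $C^2$ function.
\end{assumption}

The assumption is preserved when all potentials are multiplied by a positive constant, so the temperature is arbitrary. A bounded $W'$ is also the hypothesis of the well-posedness theorem in \cite{HR1}. Constants $C$ may depend on $\kappa$, the potentials, a bound on $|h|$ and a bound on the initial second moments.

Solutions $X^h$ for different fields are driven by the same Brownian motions. We write $P_t$ for the semigroup, and $\cF_t$ for the $\sigma$-field generated by the network, $X(0)$ and the noise up to time $t$. Let $\rho_v$ be the probability measure with density proportional to $e^{hy-U_v(y)}$. On a network with $n$ vertices define
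\[
\mu(dy)=\exp\Big(-\sum_{\text{edges }uv}W(y_u-y_v)\Big)\prod_v\rho_v(dy_v),\qquad \bF(\nu)=\frac1n\int\log\frac{d\nu}{d\mu}\,d\nu .
\]
The measure $\mu$ is invariant and has mass at most one, so $\bF\ge0$. For finite $B$, let $K_B$ be the kernel that resamples $y_B$ from its conditional law under $\mu$. This kernel also makes sense on infinite networks. A \emph{Gibbs measure} is a law invariant under every $K_B$.

\begin{lemma}\label{lem:basic}
Equation \eqref{eq:sde} has a unique solution on any network, from any configuration. Moreover:
\begin{enumerate}
\item Raising the initial values, or adding a bounded nonnegative adapted drift, raises the solution.
\item Two solutions with the same noise and bounded fields satisfy
\[
|X_v(t)-X_v'(t)|\le e^{-t/L}|X_v(0)-X'_v(0)|+C.
\]
The same holds if $X_v'$ instead solves $dX_v'=-V_{a_v}'(X_v')dt+\sqrt2\,dB_v$.
\item On a bounded time interval, the effect on $X_v$ of removing or freezing the spins at distance more than $R$ from $v$ tends to zero as $R\to\infty$, uniformly in all the data.
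\item The derivatives $J_{vu}(t,s)=\partial X_v(t)/\partial X_u(s)$ are nonnegative, with row and column sums at most $e^{C(t-s)}$. The function $j_v(t,s)=\sum_uJ_{vu}(t,s)$ satisfies $|\partial_sj_v|\le Cj_v$ and $\partial_hX_v(t)=\int_0^tj_v(t,s)ds$.
\item On a finite network, $\bF(\nu P_t)$ decreases at rate $\frac1n\int|\nabla\log(d\nu P_t/d\mu)|^2d\nu P_t$. For laws $\nu,\sigma$ with finite second moments,
\begin{equation}\label{eq:evi}
\bF(\nu P_1)\le\bF(\sigma)+\frac Cn\,\cW_2^2(\nu,\sigma).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobian of the drift has bounded row and column sums and nonnegative off-diagonal entries. The drift at $v$ is $-V_{a_v}'(X_v)$ plus a bounded term. Existence, uniqueness and (1)--(4) therefore follow from Picard iteration and Gronwall's inequality. The Hessian of $-\log\mu$ is at least $-C$, uniformly in $n$. So (5) is the usual dissipation identity together with the integrated evolution variational inequality for a semiconvex potential \cite[Section 3]{DS}.
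\end{proof}

We use three consequences without further comment. By (3), expectations over bounded time intervals are continuous under local convergence, and empirical averages over bounded time intervals obey a law of large numbers. Also by (3), every Gibbs measure is stationary, since it is stationary when the spins outside a ball are frozen. By (2), if $\E X_o(0)^2<\infty$ then $\{X_o(t)^2\}_{t\ge0}$ is uniformly integrable.

\section{Results on Long-Time Behavior}\label{sec:res}

\subsection{An upcrossing inequality and convergence}

\begin{theorem}[Variation inequality]\label{thm:var}
For each $K$ there is $C$ with the following property. Let $\nu_t^h$ be the law of $X^h(t)$ on any network with $n$ vertices, started from any $x$ with $\|x\|_2^2\le Kn$. For all $k\ge1$ and $1\le t_0\le\dots\le t_k$,
\[
\int_{-K}^K\sum_{i=1}^k\bar d\big(\nu^h_{t_{i-1}},\nu^h_{t_i}\big)\,dh\le C\sqrt k .
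\]
\end{theorem}

\begin{assumption}\label{as:B}
The random rooted network $(G,o,x)$ is the local limit in distribution of uniformly rooted random finite networks $(G_n,x^n)$ on $n$ vertices, with $\sup_n\frac1n\E\|x^n\|_2^2<\infty$.
\end{assumption}

Run \eqref{eq:sde} on $G$ from $X(0)=x$, and set
\[
m^h(t)=\E X_o^h(t),\qquad \bar m(h)=\limsup_{t\to\infty}m^h(t).
\]

\begin{definition}
A field $h$ is \emph{regular} if $\bar m$ is continuous at $h$.
\end{definition}

The function $\bar m$ is finite and nondecreasing, so all but countably many fields are regular.

\begin{theorem}[Generic convergence]\label{thm:conv}
Suppose Assumption \ref{as:B} holds and $h$ is regular. There is a Gibbs measure $\pi$ on $G$, depending measurably on $(G,x)$, such that $\E|P_tf(x)-\pi(f)|\to0$ as $t\to\infty$ for every test function $f$.
\end{theorem}

\subsection{Pure states on trees}

\begin{theorem}[Purity and absence of aging]\label{thm:pure}
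Suppose in addition that $G$ is almost surely a tree. Then $\pi$ is almost surely extremal, and for every test function $f$,
\begin{equation}\label{eq:noaging}
\lim_{\tau\to\infty}\limsup_{t\to\infty}\E\big|\E[f(X(t))\,|\,\cF_{t-\tau}]-\pi(f)\big|=0 .
\end{equation}
If the initial values $x_v$ are independent given $G$, then $\pi$ is a function of $G$ alone.
\end{theorem}

\begin{remark}
Consider the regular tree with one type and i.i.d.\ initial values. Then $\pi$ is automorphism invariant and Markov (Lemma \ref{lem:tree}), so its neighborhood marginal is a Cayley fixed point in the sense of \cite{HR1}. If $U$ and the initial law are symmetric but no symmetric homogeneous Gibbs measure is extremal, it follows that $h=0$ is exceptional and that the conclusion fails there.
\end{remark}

\subsection{Random graphs}

\begin{definition}[Multi-type configuration model]\label{def:cm}
Fix a finite set of colors with an involution $c\mapsto\bar c$, and give each type an ordered list of at most $\kappa$ colored half-edges. Assign types to $n$ vertices so that each type has a positive limiting frequency. Let $G_n$ be formed by a uniformly random perfect matching of half-edges that pairs each color $c$ with $\bar c$; we assume that one exists. The initial values are independent of $G_n$ and of each other, and $x_v$ has a law $\lambda_{a_v}$ with finite second moment.
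\end{definition}

The local limit is a multi-type Galton--Watson tree $T$. Examples include random regular graphs, configuration models with bounded degrees and finitely many values of a random field, and block models with prescribed degrees. The colors also allow neighboring initial values to be correlated through the types. Let $X^n$ and $X$ be the solutions on $G_n$ and $T$. For regular $h$, let $\zeta=\zeta^h$ be the law of $(T,o,Y)$, where $Y\sim\pi$ given $T$.

\begin{theorem}[Uniformity up to exponential times]\label{thm:unif}
In the model of Definition \ref{def:cm}, let $h$ be regular. For every test function $f$ and $\eps>0$ there is $c>0$ such that
\[
\lim_{n\to\infty}\bP\Big(\sup_{0\le t\le e^{cn}}\Big|\frac1n\sum_vf_v(X^n(t))-\E f(X(t))\Big|>\eps\Big)=0 .
\]
In particular, $\emp(G_n,X^n(t_n))\to\zeta$ in probability whenever $t_n\to\infty$ and $\log t_n=o(n)$.
\end{theorem}

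The finite system equilibrates by time $e^{Cn}$, by the Bakry--\'Emery and Holley--Stroock criteria. So the exponential time scale is optimal whenever $\zeta$ is not the local limit of the equilibrium measures.

\section{Proof of Generic Convergence}\label{sec:conv}

\subsection{The work inequality}
On a finite network with initial configuration $x$, put $m^h(t)=\frac1n\sum_v\E X_v^h(t)$. In both finite and infinite volume, put $\Gamma_\eta(t)=m^{h+\eta}(t)-m^{h-\eta}(t)$.

\begin{proposition}\label{prop:work}
Let $0<\eta\le1$ and $1\le s_1\le t_1\le s_2\le\dots\le t_k$. With $E_0=C(1+\|x\|_2^2/n)$,
\begin{align}
\sum_{i=1}^k\big(m^h(s_i)-m^{h+\eta}(t_i)\big)&\le E_0/\eta,\label{eq:work1}\\
\sum_{i=1}^k\big(\bar d(\nu^h_{s_i},\nu^h_{t_i})-\Gamma_\eta(s_i)-\Gamma_\eta(t_i)\big)&\le E_0/\eta.\label{eq:work2}
\end{align}
\end{proposition}

\begin{proof}
Applying \eqref{eq:evi} with $\nu=\delta_x$ and $\sigma=\bigotimes_v\rho_v$ gives $\bF(\nu_1^h)\le E_0$. Let $\Psi_1,\dots,\Psi_k$ be admissible. Let $\tilde X$ solve \eqref{eq:sde} with the extra drift $\eta\nabla\Psi_i(\tilde X)$ during $[s_i,t_i)$, and let $\tilde\nu_t$ be its law.

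During $[s_i,t_i]$ the measure $e^{\eta\Psi_i}\mu$ is invariant, so $\bF(\tilde\nu_t)-\frac\eta n\tilde\nu_t(\Psi_i)$ does not increase. Between these intervals $\bF(\tilde\nu_t)$ does not increase. Summing and using $\bF\ge0$, we obtain
\begin{equation}\label{eq:second}
\frac\eta n\sum_i\big(\tilde\nu_{s_i}(\Psi_i)-\tilde\nu_{t_i}(\Psi_i)\big)\le E_0 .
\end{equation}
If $\Psi_i(y)=\sum_vy_v$ for all $i$, then $X^h\le\tilde X\le X^{h+\eta}$ by Lemma \ref{lem:basic}(1), and \eqref{eq:work1} follows. In general, both $\tilde X$ and $X^h$ lie between $X^{h-\eta}$ and $X^{h+\eta}$. Hence $|\tilde\nu_t(\Psi_i)-\nu^h_t(\Psi_i)|\le n\Gamma_\eta(t)$. Insert this into \eqref{eq:second} and optimize each $\Psi_i$ using \eqref{eq:dbar} to get \eqref{eq:work2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By monotonicity and Lemma \ref{lem:basic}(2),
\[
\int_{-K}^K\Gamma_\eta(t)\,dh\le2\eta\big(m^{K+1}(t)-m^{-K-1}(t)\big)\le C\eta .
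\]
So \eqref{eq:work2} bounds the integral in the theorem by $C(k\eta+1/\eta)$. Take $\eta=k^{-1/2}$.
\end{proof}

\begin{remark}
The same proof applies to heat-bath dynamics of a ferromagnetic Ising model with bounded couplings and fields. Indeed, if $\Psi$ is $1$-Lipschitz in $\ell^1$, the update probabilities for $e^{\eta\Psi}\mu$ lie between those for the fields $h\pm\eta$.
\end{remark}

\subsection{Passage to the local limit}

\begin{lemma}\label{lem:equil}
Suppose Assumption \ref{as:B} holds. Let $f$ be a test function or the coordinate $y_o$. Let $B$ be a subset of a ball of fixed radius around $o$, determined by the network in that ball. Then
\[
\sup_{s\ge0}\int_1^\infty\E\big[P_\tau(f-K_Bf)(X(s))^2\big]d\tau<\infty .
\]
\end{lemma}

\begin{proof}
The conditional law of $y_B$ is a bounded perturbation of a uniformly log-concave law. It therefore satisfies a logarithmic Sobolev inequality, and hence a transport inequality, uniformly in the other spins \cite{BGL}. On a finite network, write $B_v$ for the set attached to the root $v$. Conditioning on the spins outside $B_v$ gives
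\[
|\nu(f_v-K_{B_v}f_v)|^2\le C_{f,B}\sum_{u\in B_v}\int\Big|\partial_u\log\frac{d\nu}{d\mu}\Big|^2d\nu .
\]
Take $\nu=\delta_{X^n(s)}P_\tau$, average over $v$, and integrate over $\tau\ge1$. By Lemma \ref{lem:basic}(5), the result is at most a constant times $1+\|X^n(s)\|_2^2/n$. The expectation of this is bounded in $n$ and $s$. Now apply Fatou's lemma as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
For fixed times, \eqref{eq:work1} passes to the local limit with a constant in place of $E_0$. Since $k$ is arbitrary,
\[
\bar m(g)\le\liminf_{t\to\infty}m^{g+\eta}(t)\qquad\text{for all }g\in\R,\ 0<\eta\le1.
\]
For regular $h$ it follows that $m^h(t)\to\bar m(h)$, and that
\begin{equation}\label{eq:Gamma}
\limsup_{t\to\infty}\Gamma_\eta(t)\le\bar m(h+\eta)-\bar m(h-2\eta)\longrightarrow0\qquad\text{as }\eta\downarrow0.
\end{equation}
On a finite network, $\frac1n\sum_v|\nu(f_v)-\nu'(f_v)|\le C_f\bar d(\nu,\nu')$. So \eqref{eq:work2} yields, in the limit,
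\[
\sum_{i=1}^k\Big(C_f^{-1}\E|P_{s_i}f(x)-P_{t_i}f(x)|-\Gamma_\eta(s_i)-\Gamma_\eta(t_i)\Big)\le C/\eta .
\]
If $P_tf(x)$ were not Cauchy in $L^1$, then by \eqref{eq:Gamma} we could fix $\eta$ and find infinitely many disjoint intervals whose summands exceed a positive constant. This is impossible, so $P_tf(x)$ converges in $L^1$.

Pass to an almost surely convergent subsequence for a countable determining family of test functions. By the tightness in Lemma \ref{lem:basic}(2), the limits define a random probability measure $\pi$. Lemma \ref{lem:equil} with $s=0$ gives $\pi(f-K_Bf)=0$, so $\pi$ is Gibbs.
\end{proof}

\section{Pure States on Trees}\label{sec:pure}

\subsection{Preliminaries}

\begin{lemma}\label{lem:tree}
There is $q\in(0,1)$ such that the following hold on every tree.
\begin{enumerate}
\item If $B$ is finite and connected, $v\in B$ and $w\in\partial B$, then $|\partial_wK_By_v|\le Cq^{d(v,w)}$.
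\item For an extremal Gibbs measure $\pi$ there are $L$-Lipschitz functions $\ell_{u\to v}$, vanishing at $0$, with the following property. The marginal of $\pi$ on any finite connected set $B$ is proportional to
\[
\exp\Big(-\sum_{\text{edges }uv\subset B}W(y_u-y_v)+\sum_{v\in B}\sum_{u\sim v,\,u\notin B}\ell_{u\to v}(y_v)\Big)\prod_{v\in B}\rho_v(dy_v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating out a branch attached at $v$ produces a factor $\int e^{-W(y_v-z)}\nu(dz)$, whose logarithm is $L$-Lipschitz. So under $K_B$ the spins along a path form a Markov chain. Its marginals and transitions have $\kappa L$-Lipschitz log-densities with respect to the $\rho_v$. All transitions therefore dominate a fixed multiple of Lebesgue measure on $[0,1]$, and all marginals have bounded first moments. The derivative in (1) is the covariance of $y_v$ with $W'(y_{w'}-y_w)$, where $w'$ is the neighbor of $w$ in $B$. Doeblin's contraction gives (1).

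An extremal Gibbs measure is a limit of kernels $K_{B_R}(y,\cdot)$ along growing balls \cite[Theorem 7.12]{Ge}. These kernels have the form in (2), which persists in the limit by the Arzel\`a--Ascoli theorem.
\end{proof}

The next lemma shows that a summable function which approximately solves the linearized Gibbs equations has most of its mass in small values.

\begin{lemma}\label{lem:diffuse}
Given $C_0,\eps,\gamma>0$ there is $R$ with the following property. Let $D$ be a function from a tree with degrees at most $\kappa$ to $[0,C_0]$, with $S=\sum_vD_v<\infty$. Then at most $\gamma S$ vertices $v$ satisfy both $D_v\ge\eps$ and
\begin{equation}\label{eq:supported}
\sum_{w\in\partial B}q^{d(v,w)}D_w\ge\eps\quad\text{for every connected }B\ni v\text{ with }|B|\le R .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i_0$ with $2^{i_0}\eps\ge2\kappa$, and a large integer $N$. We have $\sum_i2^{-i}|\{D>2^{-i}\}|\le2S$. Hence for some $i\in(i_0,i_0+N]$ the forest $A=\{D>2^{-i}\}$ has $|A|\le2^{i+1}S/N$. Let $k=\lfloor2^i\eps/(2\kappa)\rfloor$.

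Root each component of $A$. Repeatedly mark a deepest vertex whose remaining subtree has more than $k$ vertices, and discard that subtree. This marks at most $|A|/k$ vertices. Let $Z$ be the closure of the marked set under lowest common ancestors within components. Then
\[
|Z|\le2|A|/k\le16\kappa S/(N\eps).
\]
Each component of $A\setminus Z$ has at most $k$ vertices and at most two neighbors in $Z$.

Take $R=2^{i_0+N}\eps$. Suppose $v\notin Z$ satisfies both conditions, and let $B$ be its component in $A\setminus Z$. The vertices of $\partial B\setminus A$ contribute at most $\kappa k2^{-i}\le\eps/2$ to \eqref{eq:supported}. Hence $2C_0q^{d(v,Z)}\ge\eps/2$. So all such $v$ lie within a distance of $Z$ that does not depend on $N$. Taking $N$ large proves the lemma.
\end{proof}

\subsection{Proof of purity}
Call a field $h$ \emph{good} if it is regular and $\liminf_{t\to\infty}\partial_hm^h(t)<\infty$. The integral of $\partial_hm^h(t)\ge0$ over a bounded interval of fields is bounded in $t$. By Fatou's lemma, almost every field is good.

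\begin{proof}[Proof of Theorem \ref{thm:pure}]
Suppose first that $h$ is good, and choose $t_k\to\infty$ with $\partial_hm^h(t_k)\le\chi<\infty$.

\smallskip\emph{Step 1: Influences.}
Fix $t$. For a local $C^1$ function $\phi$ with bounded gradient, let
\[
D^{u,s}\phi=\E\Big[\sum_v\partial_v\phi(X(t))J_{vu}(t,s)\,\Big|\,\cF_s\Big]=(\partial_uP_{t-s}\phi)(X(s)).
\]
The Clark--Ocone formula gives
\begin{equation}\label{eq:CO}
\Var\big(P_\tau\phi(X(t-\tau))\,\big|\,\cF_0\big)=2\int_0^{t-\tau}\sum_u\E\big[(D^{u,s}\phi)^2\,\big|\,\cF_0\big]ds .
\end{equation}
Write $D_v^{u,s}=D^{u,s}y_v\ge0$. By Lemma \ref{lem:basic}(4), $\int_0^t\E\sum_uD_o^{u,s}ds=\partial_hm^h(t)$.

We claim that $D_v^{u,s}\le C_0$ for a constant $C_0$. For $t-s\le1$ this is Lemma \ref{lem:basic}(4). Otherwise, Lemma \ref{lem:basic}(2) gives $P_{t-s-1}y_v=g_1+g_2$, where $g_1$ is a $1$-Lipschitz function of $y_v$ and $|g_2|\le C$. Then $\partial_uP_1g_1$ is bounded by Lemma \ref{lem:basic}(4). So is $\partial_uP_1g_2$, by Bismut's formula
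\[
\partial_uP_1g_2=2^{-1/2}\,\E\Big[g_2(X(1))\sum_w\int_0^1J_{wu}(r,0)\,dB_w(r)\Big].
\]

\emph{Step 2: Old noise has a diffuse influence.}
Put $\phi_{v,B}=y_v-K_By_v$. By Lemma \ref{lem:tree}(1) and $J\ge0$, there is $C_1\ge1$ such that
\[
D_v^{u,s}\le|D^{u,s}\phi_{v,B}|+C_1\sum_{w\in\partial B}q^{d(v,w)}D_w^{u,s}.
\]
Given $\eps>0$, take $R$ from Lemma \ref{lem:diffuse} with parameters $C_0$, $\eps/(2C_1)$ and $\eps/C_0^2$. Split the vertices into three classes: those with $D_v^{u,s}\le\eps$, those with $|D^{u,s}\phi_{v,B}|>\eps/2$ for some connected $B\ni v$ of size at most $R$, and the rest. The lemma bounds the size of the last class. We get
\[
\sum_v(D_v^{u,s})^2\le2\eps\sum_vD_v^{u,s}+\frac{4C_0^2}{\eps^2}\sum_v\sum_B(D^{u,s}\phi_{v,B})^2,
\]
where $B$ ranges over the sets just described. Take $u=o$, apply mass transport, integrate over $s$, and use \eqref{eq:CO}. This gives
\[
\int_0^{t-\tau}\E\sum_u(D_o^{u,s})^2ds\le2\eps\,\partial_hm^h(t)+\frac{C}{\eps^2}\,\E\sum_BP_\tau\phi_{o,B}(X(t-\tau))^2 .
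\]
For a test function $f$, the quantity $(D^{u,s}f)^2$ is at most a constant times the sum of $(D_v^{u,s})^2$ over a fixed ball. Use \eqref{eq:CO} and mass transport again, and let $t=t_k\to\infty$. By Theorem \ref{thm:conv} and uniform integrability,
\[
\E\Var_\pi(P_\tau f)\le C_f\Big(\eps\chi+\eps^{-2}\,\E\sum_B\pi\big((P_\tau\phi_{o,B})^2\big)\Big).
\]
The last expectation is integrable over $\tau\ge1$, by Lemma \ref{lem:equil} and Fatou's lemma. The left side is nonincreasing in $\tau$. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:mix}
\lim_{\tau\to\infty}\E\,\pi\big(|P_\tau f-\pi(f)|\big)=0 .
\end{equation}

\emph{Step 3: Conclusion.}
At a regular field, \eqref{eq:mix} and \eqref{eq:noaging} are equivalent by Theorem \ref{thm:conv}. Monotonicity gives
\begin{equation}\label{eq:fields}
\E|f(X^h(t))-f(X^g(t))|\le C_f|m^h(t)-m^g(t)|.
\end{equation}
Letting good fields $g$ tend to $h$ therefore extends \eqref{eq:noaging} to every regular $h$.

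If $A$ is a tail event with $\pi(A)>0$, then $\pi(\cdot|A)$ is Gibbs and hence stationary. Thus $\pi(f|A)=\pi(P_\tau f|A)\to\pi(f)$, and $\pi$ is extremal.

Finally, suppose the initial values are independent given $G$. Obtain $x'$ from $x$ by resampling $x_u$. Adding $(1-s)(x_u'-x_u)$ to $X_u(s)$ on $[0,1]$ changes the drift by a bounded amount at finitely many sites. Girsanov's theorem then gives $\delta_{x'}P_1\ll\delta_xP_1$. By \eqref{eq:noaging}, $P_tf(X(1))\to\pi^{G,x}(f)$ in probability. The same therefore holds for the solution started from $x'$, so $\pi^{G,x'}=\pi^{G,x}$. A function of independent variables that is unchanged by resampling any one of them is almost surely constant.
\end{proof}

We also need a pathwise form of \eqref{eq:mix}.

\begin{lemma}[Synchronization]\label{lem:sync}
In the setting of Theorem \ref{thm:pure}, let $h$ be good. Let $Y,Y'$ solve \eqref{eq:sde} with the same noise, starting from conditionally independent samples of $\pi$. Then $\E|Y_o(\tau)-Y'_o(\tau)|\to0$ as $\tau\to\infty$.
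\end{lemma}

\begin{proof}
Let $X'$ be obtained from $X$ by resampling all the noise increments in $[t-\tau-\sigma,t-\tau]$, where $\sigma\ge1$. The Gaussian $L^1$ Poincar\'e inequality \cite{Pi} gives
\[
\E|X_o(t)-X'_o(t)|\le C\,\E\Big(\int_\tau^{\tau+\sigma}j_o(t,t-r)^2dr\Big)^{1/2}\le C\int_\tau^{\tau+\sigma}\E j_o(t,t-r)\,dr .
\]
The second step uses $|\partial_sj_o|\le Cj_o$, which bounds the supremum of $j_o$ on the interval by a constant times its integral. The measures $\E j_o(t_k,t_k-r)dr$ on $[0,t_k]$ have mass at most $\chi$, so a subsequence converges vaguely to a finite measure $\chi^*$.

Along this subsequence $X(t_k-\tau-\sigma)$ converges in law to $\pi$. By \eqref{eq:mix}, two independent evolutions of duration $\sigma$ from one sample of $\pi$ converge jointly to $\pi\otimes\pi$ as $\sigma\to\infty$. Hence $\E|Y_o(\tau)-Y_o'(\tau)|\le C\chi^*([\tau,\infty))$, which tends to zero.
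\end{proof}

\section{The Sparse Free Energy and Exponential Times}\label{sec:unif}

We now work in the model of Definition \ref{def:cm}. Throughout this section, $\mu$, $\bF$, $\pi$ and $\zeta$ refer to a fixed good field $g$.

\subsection{The quenched sparse free energy}
Let $Z$ be a unimodular law of $(T,o,y)$. Write $Z_v$ and $Z_{uv}$ for its vertex and edge marginals conditional on $T$. Define
\begin{equation}\label{eq:H}
\bH(Z)=\E\Big[\cH(Z_o|\rho_o)+\frac12\sum_{u\sim o}\Big(I(Z_{ou})+\int W(y_o-y_u)\,dZ_{ou}\Big)\Big].
\end{equation}
On the regular tree this is, up to a constant, the sparse free energy of \cite{HR1} evaluated at the Markov law with the given edge marginal. Put $\bH^*=\bH(\zeta)$, which is finite by Lemma \ref{lem:tree}(2).

We also use \eqref{eq:H} for pairs of configurations, with reference measure $\rho_o\otimes\rho_o$ and the two interaction energies added. If $\zeta^{(2)}$ is the law of two independent samples of $\pi$ on $T$, then $\bH(\zeta^{(2)})=2\bH^*$.

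Fix a metric $d$ for weak convergence and a large constant $M$. Define the set of typical configurations
\[
A_\delta=\{y\in\R^n:\ d(\emp(G_n,y),\zeta)<\delta,\ \|y\|_2^2\le Mn\}.
\]
Let $A_\delta^\theta$ be the set of points within $\ell^1$-distance $\theta n$ of $A_\delta$. For each $\delta$ and all large fixed $t$, we have $X^{n,g}(t)\in A_\delta$ with high probability. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item If $b<\bH(Z)$, then $Z$ has a neighborhood $\cN$ such that $\E\mu\{y:\emp(G_n,y)\in\cN\}\le e^{-bn}$ for large $n$. The same holds for pairs, with $\mu\otimes\mu$.
\item For all $\delta,\eps>0$ and large $n$, $\E\mu(A_\delta)\ge e^{-n(\bH^*+\eps)}$.
\item For each $\beta>0$ there is $p>0$ with the following property. Every set of vertices $S$ that is an equivariant function of $T$, with $\bP(o\in S)<p$, satisfies
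\[
\frac12\E\sum_{u\sim o}1_{\{o,u\in S\}}\le(1+\beta)\bP(o\in S).
\]
\end{enumerate}
\end{lemma}

\subsection{First-order flatness}
The following bound covers both small changes at many sites and large changes at few sites.

\begin{proposition}\label{prop:flat}
Put $\omega_v=\cW_1(Z_v,\pi_v)$. For each $\alpha>0$ there is $\theta_0>0$ such that $\E\omega_o\le\theta_0$ implies $\bH(Z)\ge\bH^*-\alpha\,\E\omega_o$.
\end{proposition}

\begin{proof}
We may assume $\bH(Z)<\infty$. Let $H_v=\cH(Z_v|\pi_v)$, let $\varphi=d\pi_{ou}/d(\pi_o\otimes\pi_u)$, and put
\[
\Delta_{ou}=\int\log\varphi\,dZ_{ou}-I(Z_{ou})=H_o+H_u-\cH(Z_{ou}|\pi_{ou}).
\]
By Lemma \ref{lem:tree}(2), up to bounded terms depending only on $T$,
\[
\log\frac{d\pi_o}{d\rho_o}=\sum_{u\sim o}\ell_{u\to o}(y_o),\qquad\log\varphi=-W(y_o-y_u)-\ell_{u\to o}(y_o)-\ell_{o\to u}(y_u).
\]
The second identity shows that the functions $\ell$ are determined by $\pi$, hence equivariant. When we substitute both identities into \eqref{eq:H}, the terms containing $\ell$ cancel by mass transport. Thus
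\begin{equation}\label{eq:diff}
\bH(Z)-\bH^*=\E H_o-\frac12\E\sum_{u\sim o}\Delta_{ou}.
\end{equation}

We claim that, for every $\beta>0$,
\begin{equation}\label{eq:three}
\Delta_{ou}\le H_o,\qquad\Delta_{ou}\le C_2\omega_o,\qquad\Delta_{ou}\le\beta H_o+C_\beta\omega_u^2 .
\end{equation}
By symmetry the same bounds then hold with $o$ and $u$ exchanged. The first is the inequality $\cH(Z_{ou}|\pi_{ou})\ge H_u$.

For the other two, let $\psi(y)=\log\int\varphi(y,z)Z_u(dz)$. The variational formula for relative entropy, applied conditionally on $y_o$, gives $\Delta_{ou}\le Z_o(\psi)$. Since $\pi_o(e^\psi)=1$, we have $\pi_o(\psi)\le0$. The function $\psi$ is Lipschitz because $\log\varphi$ is, and the second bound follows.

Next, $\int\varphi(y,z)\pi_o(dy)=1$ for every $z$, and $\pi_o$ has uniformly sub-Gaussian tails. So $|\log\varphi(y,z)|\le C(1+|y|)$ and $|\partial_z\varphi(y,z)|\le e^{C(1+|y|)}$. Together with $e^{\psi(y)}-1=\int\varphi(y,z)(Z_u-\pi_u)(dz)$, this gives
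\[
|\psi(y)|\le\min\big\{C(1+|y|),\ \omega_ue^{C(1+|y|)}\big\}.
\]
Therefore $\pi_o(e^{\psi/\beta})\le1+\beta^{-2}\pi_o(\psi^2e^{|\psi|/\beta})\le1+C_\beta\omega_u^2$. The third bound follows from $Z_o(\psi)\le\beta H_o+\beta\log\pi_o(e^{\psi/\beta})$.

Now take $\beta<1/\kappa$ and $s>0$, and let $S=\{v:\omega_v>s\}$. By the third bound in \eqref{eq:three}, edges with an endpoint outside $S$ contribute at most $\kappa\beta\,\E H_o+\kappa C_\beta s\,\E\omega_o$ to $\frac12\E\sum_u\Delta_{ou}$.

On the other edges we use $\Delta_{ou}\le\min(b_o,b_u)$, where $b_v=\min(H_v,C_2\omega_v)$. If $\theta_0<ps$, then Lemma \ref{lem:count}(3) applies to each set $S\cap\{b>r\}$. Integrating over $r>0$ bounds the contribution of these edges by
\[
(1+\beta)\E b_o\le(1-\kappa\beta)\E H_o+(\kappa+1)\beta C_2\,\E\omega_o .
\]
So \eqref{eq:diff} is at least $-((\kappa+1)\beta C_2+\kappa C_\beta s)\E\omega_o$. Choose $\beta$ small, then $s$, then $\theta_0$.
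\end{proof}

\begin{proposition}\label{prop:upper}
Given $\alpha>0$, for all small $\theta>0$ and then all small $\delta>0$, we have $\mu(A_\delta^\theta)\le e^{-n(\bH^*-\alpha\theta)}$ with high probability.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of all limit points of $\emp(G_n,z)$ with $z\in A_\delta^\theta$, over all realizations of $G_n$, as $n\to\infty$ and $\delta\to0$. It is compact, since first moments are bounded. Each $Z\in\mathcal K$ is unimodular and can be coupled with $\zeta$ on the same tree with mean distance at most $\theta$ at the root. So $\bH(Z)\ge\bH^*-\alpha\theta/3$ by Proposition \ref{prop:flat}.

Cover $\mathcal K$ by finitely many open neighborhoods from Lemma \ref{lem:count}(1), with $b=\bH^*-\alpha\theta/2$. For small $\delta$ and large $n$ their union contains $\emp(G_n,z)$ for every $z\in A_\delta^\theta$. Markov's inequality completes the proof.
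\end{proof}

\subsection{The particle system attains the sparse free energy}
A law can have the local statistics of $\zeta$ while occupying an exponentially small part of $A_\delta$. A barrier estimate would say nothing about such a law. We show that this does not happen for the dynamics. Let $\nu_t$ be the law of $X^{n,g}(t)$ given $G_n$.

\begin{proposition}\label{prop:attain}
For each $\eps>0$ and all large fixed $t$, $\bF(\nu_t)\le\bH^*+\eps$ with high probability.
\end{proposition}

\begin{proof}
\emph{Step 1: For all $\delta,\eps>0$, $\mu(A_\delta)\ge e^{-n(\bH^*+\eps)}$ with high probability.}
Let $\gamma>0$. By Lemma \ref{lem:count}(1), $\zeta^{(2)}$ has an open neighborhood $\cN$ with $\E\mu^{\otimes2}\{\emp\in\cN\}\le e^{-n(2\bH^*-\gamma)}$. By \eqref{eq:mix}, there is $\tau$ such that $P_\tau\otimes P_\tau$ maps every coupling of $\zeta$ with itself on the same tree into $\cN$.

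These couplings form a compact set. Hence, for small $\delta'$ and large $n$, independent evolutions of duration $\tau$ from any $y,y'\in A_{\delta'}$ end in $\{\emp\in\cN\}$ with probability at least $1/2$. Since $\mu^{\otimes2}$ is invariant, $\mu(A_{\delta'})^2\le2\mu^{\otimes2}\{\emp\in\cN\}$. Lemma \ref{lem:count}(2) and the Paley--Zygmund inequality now give
\[
\bP\big(\mu(A_{\delta'})\ge\tfrac12e^{-n(\bH^*+\gamma)}\big)\ge\tfrac18e^{-3\gamma n}.
\]
Apply Azuma's inequality for random matchings (see \cite{Wo}) to the edit distance from this event. With high probability, $G_n$ differs from a network in the event in at most $C\sqrt\gamma\,n$ edges. When $\|y\|_2^2\le Mn$, these edges change the interaction energy by at most $C\gamma^{1/4}n$. They move $\emp(G_n,y)$ by an amount that vanishes with $\gamma$. Taking $\gamma$ and $\delta'$ small proves the claim.

\smallskip\emph{Step 2: Coupling with the dynamics.}
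Let $\sigma=\mu(\cdot|A_\delta)$. By Step 1, $\bF(\sigma)=-\frac1n\log\mu(A_\delta)\le\bH^*+\eps/2$ with high probability. Given $G_n$, sample $y\sim\sigma$ independently of $X^{n,g}(t)$. By the law of large numbers and Theorems \ref{thm:conv} and \ref{thm:pure}, the empirical measure of this pair tends to $\zeta^{(2)}$ when $n\to\infty$, then $\delta\to0$, then $t\to\infty$.

Evolve both configurations for a time $\tau$ with the same noise. Their difference $\xi_v$ at $v$ satisfies $\xi_v(\tau)^2\le C|\xi_v(\tau)|+e^{-2\tau/L}\xi_v(0)^2$, by Lemma \ref{lem:basic}(2). So Lemma \ref{lem:sync} shows that $\frac1n\cW_2^2(\nu_{t+\tau},\sigma P_\tau)$ is as small as we wish with high probability. Here we choose $\tau$ large, then any sufficiently large $t$, then $\delta$ small. By \eqref{eq:evi},
\[
\bF(\nu_{t+\tau+1})\le\bF(\sigma P_\tau)+\eps/2\le\bF(\sigma)+\eps/2 .\qedhere
\]
\end{proof}

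\subsection{A one-sided barrier}

\begin{proposition}\label{prop:wall}
Let $h<g$. For all small $\theta>0$ and then all small $\delta>0$, there is $c>0$ such that
\[
\lim_{t_0\to\infty}\liminf_{n\to\infty}\bP\big(\text{for each }t\in[t_0,e^{cn}]\text{ there is }z\in A_\delta^{2\theta}\text{ with }X^{n,h}(t)\le z\big)=1 .
\]
The same holds for $h>g$, with $X^{n,h}(t)\ge z$.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $\eta=g-h>0$. Put $\Sigma(z)=\sum_v(z_v-\bar m(g))$ and $c=\eta\theta/10$. By Proposition \ref{prop:upper} with $\alpha=\eta/4$, we may assume that
\begin{equation}\label{eq:ball}
\mu(A_\delta^{2\theta})\le e^{-n(\bH^*-5c)},\qquad|\Sigma|\le\theta n/10\ \text{ on }A_\delta .
\end{equation}

\emph{Step 1: A dominating reversible process.}
Let $\Theta_0(z)=\inf_{y\in A_\delta}\sum_v(y_v-z_v)^+$. This function is nonincreasing in each coordinate and $1$-Lipschitz in $\ell^1$. Mollify it to a nonnegative, nonincreasing, admissible $\Theta$ with $|\Theta-\Theta_0|\le1$. Let $Y$ solve \eqref{eq:sde} at field $h$ with the extra drift $-40\eta\nabla\Theta(Y)\ge0$, starting from $Y(t_0)=X^{n,g}(t_0)$. Then $Y\ge X^{n,h}$ from time $t_0$ on. The process $Y$ has the invariant measure
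\[
\tilde\mu=e^{-\eta\Sigma-40\eta\Theta}\mu .
\]
Let $\Omega=\{\Sigma<\theta n,\ \Theta_0<\theta n/10\}$, which contains $A_\delta$. Let $N$ be the set of points within $\ell^1$-distance $1$ of $\partial\Omega$. The identity
\[
\|z-y\|_1=\Sigma(z)-\Sigma(y)+2\sum_v(y_v-z_v)^+
\]
shows that $\Omega\cup N\subset A_\delta^{2\theta}$ for large $n$. It therefore suffices to keep $Y$ in $\Omega$.

\smallskip\emph{Step 2: Few starting points lead to an early exit.}
On $N$, either $\Sigma\ge\theta n-1$, or else $\Theta_0\ge\theta n/10-1$ and $\Sigma\ge-3\theta n$. In both cases $\eta\Sigma+40\eta\Theta\ge10cn-C$. By \eqref{eq:ball}, $\tilde\mu(N)\le Ce^{-n(\bH^*+5c)}$.

The drift has $\ell^1$-norm $O(n)$ on $N$. So after hitting $\partial\Omega$, the process stays in $N$ for a time $1/(Cn^2)$ with probability at least $1/2$. Let $p(y)$ be the probability of hitting $\partial\Omega$ within time $e^{cn}$ from $y$. Computing the occupation time of $N$ under $\tilde\mu$ gives $\int p\,d\tilde\mu\le Cn^2e^{cn}\tilde\mu(N)$. On $A_\delta$ we have $\mu\le Ce^{cn}\tilde\mu$. Hence the set $E=\{y\in A_\delta:p(y)>e^{-cn}\}$ satisfies, for large $n$,
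\[
\mu(E)\le Cn^2e^{-n(\bH^*+2c)}\le e^{-n(\bH^*+c)}.
\]

\emph{Step 3: The dynamics avoids these points.}
Let $\eps>0$. By Proposition \ref{prop:upper}, there is $\delta'\le\delta$ with $\mu(A_{\delta'})\le e^{-n(\bH^*-\eps)}$ with high probability. For large $t_0$, the law $\nu=\nu_{t_0}$ satisfies $\nu(A_{\delta'})\to1$ in probability. By Proposition \ref{prop:attain} it also satisfies $\bF(\nu)\le\bH^*+\eps$ with high probability. Apply the log-sum inequality to the partition into $A_{\delta'}\cap E$, $A_{\delta'}\setminus E$ and $A_{\delta'}^c$, using $\mu(\R^n)\le1$. We get
\[
\bH^*+\eps\ge\nu(A_{\delta'}\cap E)(\bH^*+c)+\nu(A_{\delta'}\setminus E)(\bH^*-\eps)-\frac{\log3}n .
\]
Thus $\nu(E)\le2\eps/c+o(1)$. The probability that $Y$ fails to stay in $\Omega$ is therefore at most $2\eps/c+o(1)$. Since $c$ does not depend on $\eps$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
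Since $h$ is regular, there are good fields $g^-<h<g^+$ for which $\gamma=\bar m(g^+)-\bar m(g^-)$ is as small as we wish. Apply Proposition \ref{prop:wall} to both, with common small $\theta$ and $\delta$. On the intersection of the two events, for every $t\in[t_0,e^{cn}]$ we have $z^-\le X^n(t)\le z^+$. Here $z^\pm$ is within $2\theta n$ of a configuration $y^\pm$ that is $\delta$-typical for $\zeta^{g^\pm}$. Therefore
\[
\|X^n(t)-y^+\|_1\le\sum_v(z_v^+-z_v^-)+2\theta n\le(\gamma+7\theta)n .
\]
If $\gamma$, $\theta$ and $\delta$ are small enough, then $\frac1n\sum_vf_v(X^n(t))$ is within $\eps/2$ of $\zeta^{g^+}(f)$ for all these $t$. By \eqref{eq:fields} and Theorem \ref{thm:conv}, so is $\E f(X(t))$ once $t_0$ is large. On the fixed interval $[0,t_0]$, the law of large numbers gives uniform convergence in probability. Let $n\to\infty$ and then $t_0\to\infty$.
\end{proof}

\appendix
\section{Counting in the Configuration Model}\label{app}

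\begin{proof}[Proof of Lemma \ref{lem:count}]
We refine the types and colors, starting from the given ones at level $0$. The level-$(R+1)$ color of a half-edge records its position and the level-$R$ type of its vertex, and the same data for its partner. The level-$(R+1)$ type of a vertex records its level-$R$ type and its list of level-$(R+1)$ colors. By induction, given all level-$R$ types, the matching is uniform among those that pair conjugate level-$R$ colors. As $R\to\infty$, the type of the root determines $T$, and so does the color of any half-edge at the root.

Fix $R$ and a finite partition $\mathcal Q$ of the spin space into intervals (or rectangles, for pairs). Condition on the level-$R$ types, and sample $y$ from $\bigotimes_v\rho_v$ independently of the matching. Let $p_a$ be the empirical law of the cells of the spins at vertices of refined type $a$. Let $p_c$ be the empirical law of the pairs of cells on oriented edges of refined color $c$. By Stirling's formula for multinomial coefficients and for matchings, each feasible value of these statistics has probability
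\begin{equation}\label{eq:stirling}
\exp\Big(-\sum_v\cH\big(p_{a(v)}\big|\rho_v^{\mathcal Q}\big)-\sum_{\text{edges }e}I\big(p_{c(e)}\big)+O(\log n)\Big).
\end{equation}
There are polynomially many such values.

\smallskip(1) Choose $\mathcal Q$ with cell boundaries that are null for the root spin under $Z$. The two sums in \eqref{eq:stirling}, divided by $n$, then define a function of $\emp(G_n,y)$ that is continuous at $Z$. Its value at $Z$ tends to the entropy terms of \eqref{eq:H} when $R\to\infty$ and then $\mathcal Q$ is refined. This follows from martingale convergence and then monotone convergence. The interaction energy per vertex is lower semicontinuous in $\emp(G_n,y)$. Summing \eqref{eq:stirling} over the statistics compatible with a small neighborhood of $Z$ proves (1).

\smallskip(2) With high probability the refined types have frequencies close to those in $T$. Choose feasible statistics converging to the conditional laws of the cells under $\zeta$, given the refined type or color. This is possible because those laws have consistent marginals and positive entries. Types of vanishing frequency contribute $o(n)$ to \eqref{eq:stirling}. For large $R$, the probability \eqref{eq:stirling} of these statistics is at least $e^{-n(H_0+\eps/2)}$, where $H_0$ denotes the entropy terms of $\bH(\zeta)$.

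Condition on these statistics, and label each half-edge with its own cell and its partner's cell. The partner labels are uniformly permuted among half-edges with the same color and own cell. Given all labels, the network is again a multi-type configuration model. So the empirical measure converges in probability to the law of a marked Galton--Watson tree. On a ball of fixed radius, the density of this law with respect to the law of $T$ with its refined types, and counting measure on cells $z$, is
\[
\prod_vp_{a(v)}(z_v)\prod_{\text{edges }uv}\frac{p_{c(uv)}(z_u,z_v)}{p^{(1)}_{c(uv)}(z_u)\,p^{(2)}_{c(uv)}(z_v)}.
\]
The superscripts denote marginals. Within their cells the spins are independent, with the conditioned laws of the $\rho_v$.

Let $R\to\infty$ and then refine $\mathcal Q$. By Lemma \ref{lem:tree}(2) and Scheff\'e's lemma, this law converges to $\zeta$. Its second moments stay bounded, because $d\pi_o/d\rho_o$ is uniformly bounded in $L^2(\rho_o)$. Hence, for suitable $\mathcal Q$ and $R$, with conditional probability tending to one we have $y\in A_\delta$ and the interaction energy per vertex is within $\eps/4$ of its value under $\zeta$. This proves (2).

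\smallskip(3) For $k\le pn$ with $p$ small, the expected number of $k$-sets spanning more than $(1+\beta)k$ edges is at most
\[
\binom nk2^{\kappa k}(Ck/n)^{(1+\beta)k}\le\big(C'(k/n)^\beta\big)^k .
\]
The sum over $1\le k\le pn$ tends to zero. By local convergence, (3) holds for sets defined by a local rule. The general case follows by approximating the event $\{o\in S\}$ by local events.
\end{proof}

\end{document}
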